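# QUANTIZED HERMITIAN SUPERFIELDS WITH OPTIMAL ULTRAVIOLET BEHAVIOUR

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the algebras of massive free quantum fields with $N$ supersymmetries, allowing an indefinite metric. They are labelled by one signature for each superspin, and all signatures occur. We then ask how far states of negative norm can lower the ultraviolet dimension of a hermitian superfield with highest superspin $Y$. The answer is a rule of signs: up to a term bounded in terms of $N$, the smallest dimension is $Y$ minus the number of sign changes of the norm along the superspins $Y,Y-1,\dots$ For $N=1$ we find the exact minimum for every $Y$ and every pattern of signs, and we construct superfields attaining it.

## 1 Introduction

This paper takes up the problem treated by Constantinescu, Gut and Scharf [1]: find free quantum fields which close under commutation with the supercharges, and exponentiate them to hermitian superfields. Two such algebras were obtained in [1]. The second carries the massive multiplet $\Omega_1$ of superspin 1, and its vector fields have a commutator without derivatives. The price of this good ultraviolet behaviour is the presence of states of negative norm, which we call ghosts.

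Grigore and Scharf simplified the $\Omega_1$ multiplet [2], remarking that no general classification was available even for free fields. They also realized $\Omega_{1/2}$, which had seemed impossible in [1] (see [3, 4]), and treated several extended multiplets [5]. The two-point functions of scalar superfields are known [3, 6], as are the general superspin projectors [7]. Jiménez [8] has constructed causal chiral superfields of any superspin with positive metric. Without supersymmetry, indefinite Klein–Gordon fields have been used for arbitrary spin [9], and a full tower of spins $s,s-1,\dots,0$ with alternating signs is known to have a well-behaved propagator [10]. We know of no earlier result which says, for general spin or superspin, which ghosts are necessary, or what is the best behaviour for a given choice of ghosts.

We answer these questions. In sect.2 we classify all massive algebras without central charges. In sect.3 we compute the ultraviolet dimension $\Delta$ of every superfield in them. Now let the highest superspin $Y$ have positive norm, prescribe the signs admitted for the lower ones, and let $\sigma$ be the largest number of sign changes along $Y,Y-1,\dots$ In sect.4 we show that the smallest possible dimension satisfies
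$$1+Y-\tfrac32N-\sigma\le\Delta_{\min}\le 1+Y-\sigma .\tag{1.1}$$
For $N=0$ this is an equality, and for every $N$ and $\sigma$ the lower bound is attained by suitable patterns. In sect.5 we determine $\Delta_{\min}$ exactly for $N=1$. For superspin 1 the optimum is $\frac12$, whereas the spinor superfield underlying the vector superfield of [1] has dimension $\frac32$.

Several tools are classical: Weinberg's construction of causal fields [11], the Clifford vacuum [12], the PCT transformation [13], and the counting of sign changes of a measure with vanishing moments [14]. The cancellation mechanism resembles that of Pauli and Villars [15], with the superspin Casimir operator in place of the squared mass.

## 2 The supersymmetric free field algebras

Let $m>0$, $N\ge0$ and $G=SL(2,\mathbb C)$. The supercharges $Q^i_a$ and $\bar Q^i_a=(Q^i_a)^+$, with $a=1,2$ and $i=1,\dots,N$, commute with the momenta and satisfy
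$$\{Q^i_a,\bar Q^k_b\}=2\delta^{ik}\sigma^\mu_{ab}P_\mu,\qquad \{Q^i_a,Q^k_b\}=0,\qquad g^{-1}Q^i_a\,g=\sum_b g_{ab}Q^i_b .\tag{2.1}$$
We parametrize the mass shell by $\sigma^\mu p_\mu(g)=m\,gg^+$.

A *free field algebra* is given by finitely many Lorentz covariant free fields of mass $m$, with normal statistics, in a Fock space whose metric may be indefinite. The linear span $\mathcal L$ of the fields and their derivatives must be closed under the adjoint $S\varphi=\varphi^+$ and under graded commutators with the supercharges, which annihilate the vacuum. We write these commutators as $Q\varphi$, $\bar Q\varphi$, and likewise $P\varphi$. The two-point functions are
$$\langle0|\varphi(x)^+\varphi'(y)|0\rangle=\int d\mu(p)\,e^{-ip(x-y)}\,W(\varphi,\varphi')(p),\tag{2.2}$$
where $d\mu$ is the invariant measure on the mass shell and $W$ is a polynomial. A field all of whose two-point functions vanish is regarded as zero. An isomorphism is a linear bijection of the spaces $\mathcal L$ which preserves these structures.

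Let $\Gamma$ be the action of $-1\in G$, equal to $+1$ on bosons and $-1$ on fermions. Taking adjoints of commutators gives
$$SP=-PS,\qquad SQ=\Gamma\bar QS .\tag{2.3}$$
Causality is the condition
$$W(S\varphi',\varphi)(p)=\pm W(S\varphi,\varphi')(-p),\tag{2.4}$$
with the upper sign for bosons [11].

We first go to the rest frame. Let $K$ be the quotient of $\mathcal L$ by the null space of $W(\cdot,\cdot)(p(1))$, and let $[\varphi]$ be the class of $\varphi$. Derivatives act on $K$ as numbers, so $K$ has finite dimension. It carries a non-degenerate hermitian form, an isometric action of $SU(2)$, and $2N$ Fermi oscillators $q^i_a=Q^i_a/\sqrt{2m}$. Consequently
$$K=\bigoplus_j M_j\otimes V_j\otimes F .\tag{2.5}$$
Here $F$ is the Fock space of the oscillators, with $q_1^{i+},q_2^{i+}$ creating spin up and spin down, and $V_j$ is the unitary representation of spin $j$. The factor $V_j\otimes F$ is the multiplet $\Omega_j$ at rest. The multiplicity space $M_j$ carries a hermitian form of some signature $(n_j^+,n_j^-)$.

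To a field $\varphi$ we assign the wave function $\psi(g)=[g^{-1}\varphi]$. It is a polynomial in $g,\bar g$ and satisfies
$$\psi(gk)=k^{-1}\psi(g),\qquad k\in SU(2).\tag{2.6}$$
The group acts by left translation, $P$ acts by multiplication with $p(g)$, and
$$(Q^i_a\psi)(g)=\sqrt{2m}\sum_b g_{ab}\,q^i_b\,\psi(g),\qquad W(\varphi,\varphi')(p(g))=\langle\psi(g),\psi'(g)\rangle .\tag{2.7}$$
The second equation shows that $\psi$ determines $\varphi$.

Every polynomial solution of (2.6) occurs. To see this, choose an $SU(2)$-equivariant right inverse $s$ of $\varphi\mapsto[\varphi]$, with values in the span of the generating fields $\varphi_A$. The function $g\,s(\psi(g))$ is a polynomial invariant under $g\to gk$, hence a polynomial $\sum f_A(p)\varphi_A$ in $p(g)$. Then
$$\psi\ \text{ is the wave function of }\ \sum_A f_A(P)\varphi_A .\tag{2.8}$$
If $\psi(1)=0$, the $f_A$ can all be taken to vanish at $p(1)$. From now on we identify fields with their wave functions.

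Next we treat the adjoint. In a polynomial on $G$ one may regard $g$ and $\bar g$ as independent unimodular matrices. Let $Z$ be the substitution $\bar g\to-\bar g$. It preserves (2.6), commutes with $G$ and $Q$, and reverses $p$. On a field of Lorentz type $(s_1,s_2)$ it equals $(-1)^{2s_2}$.

The antilinear map $\Theta=SZ$ commutes with $G$ and $P$. By (2.8) it preserves the condition $\psi(1)=0$. It therefore acts pointwise, through an antilinear map of $K$ which commutes with $SU(2)$. This map satisfies
$$\Theta^2=\Gamma,\qquad \Theta q^i_a=\Gamma q^{i+}_a\Theta,\qquad \langle\Theta x,\Theta y\rangle=\langle y,x\rangle .\tag{2.9}$$
The first relation is equivalent to $S^2=1$, because an antilinear intertwiner interchanges $s_1$ and $s_2$. The second is equivalent to the second relation in (2.3). For the third, introduce the bilinear form $(x,y)=\langle\Theta x,y\rangle$. Then (2.4) reads $(Z\psi',\psi)=\pm(\psi,Z\psi')$. Thus the form is symmetric on bosons and antisymmetric on fermions, and given $\Theta^2=\Gamma$ this is the third relation.

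Conversely, take a space (2.5) and an antilinear $\Theta$ which commutes with $SU(2)$ and satisfies (2.9). Put $S=\Theta Z$. Form the Fock space over the smooth, rapidly decreasing solutions of (2.6), graded by $\Gamma$, with the form $\int d\mu\,\langle\psi,\psi'\rangle$. For polynomial $\psi$ define
$$\varphi_\psi(x)=a^+(e^{ipx}\psi)+a(e^{ipx}S\psi).\tag{2.10}$$
By the equivalences just noted, these fields are causal and $\varphi_\psi^+=\varphi_{S\psi}$. The second quantized charges (2.7) obey (2.1), and
$$[Q,a^+(\psi)\}=a^+(Q\psi),\qquad [Q,a(\psi)\}=a(\Gamma\bar Q\psi).$$
Hence $[Q,\varphi_\psi\}=\varphi_{Q\psi}$. Finally, each embedding $e:V_s\to K$ gives a field of type $(s,0)$ with wave functions $e(g^{-1}v)$. Finitely many of these evaluate onto $K$, and by the argument for (2.8) they generate all fields. We have obtained a free field algebra with rest space $K$.

It remains to solve (2.9). On $F$ the operators $\Gamma_Fq^+$ satisfy the same anticommutation relations as the $q$. So there is an antiunitary $\Theta_F$ with $\Theta_Fq=\Gamma_Fq^+\Theta_F$, unique up to a phase. Conjugation by $SU(2)$ can only multiply it by a character, hence leaves it fixed. Its square anticommutes with the oscillators and is therefore a multiple of $\Gamma_F$.

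The antiunitary intertwiner $\vartheta_j$ of $V_j$ is unique up to a phase and has square $(-1)^{2j}$. Since spin $N/2$ occurs exactly once in $F$, it follows that $\Theta_F^2=\Gamma_F$. Thus
$$\Theta_j=\vartheta_j\otimes\Theta_F\Gamma_F^{2j}$$
solves (2.9) on $V_j\otimes F$. By Schur's lemma the general solution is $\bigoplus\kappa_j\otimes\Theta_j$, where $\kappa_j$ is an antilinear involution of $M_j$ with $\langle\kappa_jx,\kappa_jy\rangle=\langle y,x\rangle$. Its fixed vectors form a real quadratic space, which by Sylvester's theorem is determined by its signature. This proves

**Theorem 1.** *The free field algebras of mass $m>0$ with $N$ supersymmetries are classified up to isomorphism by the signatures $(n_j^+,n_j^-)$, $j=0,\frac12,1,\dots$ Every finitely supported sequence of signatures occurs.*

## 3 The dimension of a quantized superfield

Let $R\subset\mathcal L$ be a finite-dimensional Lorentz invariant subspace. As in [1], it defines a superfield
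$$\Phi(x,\theta,\bar\theta)=e^{i(\theta Q+\bar\theta\bar Q)}\varphi(x)e^{-i(\theta Q+\bar\theta\bar Q)},\qquad\varphi\in R.\tag{3.1}$$
We call it *hermitian* if $SR=R$. A spinor superfield taken together with its adjoint is an example. Its *dimension* is defined by
$$2\Delta=2+\max\Big\{\deg W(A\varphi,A'\varphi')-\tfrac12(k+k')\Big\}.\tag{3.2}$$
The maximum runs over $\varphi,\varphi'\in R$ and over products $A,A'$ of $k,k'$ supercharges. Degrees are taken modulo $p^2-m^2$, with $\deg0=-\infty$.

A term of degree $n$ in (2.2) has scaling degree $n+2$. Hence $2\Delta$ is the scaling degree of the two-point function of $\Phi$ under $x\to\lambda x$, $\theta\to\lambda^{1/2}\theta$, as used in the power counting of supergraphs [7]. The ordering of the supercharges does not matter, since an anticommutator trades two of them for one momentum. The Wess–Zumino field has $\Delta=1$, and the $N=1$ kernel $\delta^4(\theta-\theta')D(x-x')$ has $\Delta=0$.

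We compute degrees by means of the boost $g_t={\rm diag}(e^{t/2},e^{-t/2})$. The polynomials on the mass shell are the direct sum of the harmonic polynomials of degree $n=0,1,\dots$, which form inequivalent irreducible representations. The $n$-th summand contains $(p_0+p_3)^n$. Therefore, in a finite-dimensional invariant space of polynomials, the largest degree equals the largest exponent $n$ of growth $e^{nt}$ along $p(g_t)$.

Suppose that $R$ is irreducible of type $(s_1,s_2)$, and put $L=s_1+s_2$. It has a basis $e_{\mu\nu}$, $0\le\mu\le2s_1$, $0\le\nu\le2s_2$, with
$$g_t^{-1}e_{\mu\nu}=e^{(L-\mu-\nu)t}e_{\mu\nu}.\tag{3.3}$$
Let $T_\pm,T_3$ generate the rotations. The operator $T_+$ is the sum of a term raising $\mu$ and a term lowering $\nu$; for $T_-$ the roles are reversed. By induction on $n$, the $e_{\mu\nu}$ with $\mu+\nu\le n$ span the same space as the products of at most $n$ operators $T_\pm$ applied to $e_{00}$. We call
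$$u=[e_{00}]\in K$$
the *leading vector* of $R$. It has $T_3$-eigenvalue $h=s_2-s_1$ and contains only spins $\le L$.

Conversely, let $u\ne0$ satisfy $T_3u=hu$ and contain only spins $\le L$, with $L-h$ an integer. Under rotations, the type $(\frac{L-h}2,\frac{L+h}2)$ contains each of the spins $|h|,\dots,L$ once. The cyclic vector $e_{00}$ has a non-zero part in each. So there is an $SU(2)$-intertwiner $e$ into $K$ with $e(e_{00})=u$, and the wave functions $e(g^{-1}v)$ form a space $R$ with leading vector $u$.

Now take two irreducible spaces $R,R'$. In (3.2) all supercharges can be moved to the second argument. For fixed $k$ the polynomials $W(\varphi,A\varphi')$ span an invariant space, so the boost detects their largest degree. At $g_t$, a supercharge with spinor index 1 contributes a factor $e^{t/2}$ and one with index 2 a factor $e^{-t/2}$. If $A$ has $k_2$ factors of the second kind, then
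$$W(e_{\mu\nu},Ae'_{\mu'\nu'})(p(g_t))=(2m)^{k/2}\,e^{(L+L'+k/2-n)t}\,\big\langle[e_{\mu\nu}],A(q)[e'_{\mu'\nu'}]\big\rangle,\tag{3.4}$$
where $n=\mu+\nu+\mu'+\nu'+k_2$. We need the smallest $n$ for which this is not zero.

Define the *order* of a word in $T_\pm,T_3,q,q^+$ as the number of its letters among
$$T_+,\quad T_-,\quad q^i_2,\quad q_2^{i+}.\tag{3.5}$$
Let $r(u,u')$ be the smallest order of a word $X$ with $\langle u,Xu'\rangle\ne0$, or $\infty$ if there is none. The matrix element in (3.4) is a combination of such expressions of order $\le n$.

Conversely, in any word the $T$'s can be commuted to the right without raising the order, because $[T_\pm,q]$ and $[T_\pm,q^+]$ are single oscillators or zero. There $T_3$ becomes a number. A word of order $r$ thus gives a combination of matrix elements (3.4) with $n\le r$. The smallest $n$ is therefore $r(u,u')$, and we have

**Theorem 2.** *Let $R=\bigoplus R_l$ be a decomposition into irreducible spaces with data $L_l,u_l$. Then*
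$$\Delta=1+\tfrac12\max_{l,l'}\big(L_l+L_{l'}-r(u_l,u_{l'})\big).$$
*In particular, for irreducible $R$ and $r=r(u,u)$,*
$$\Delta=1+L-\tfrac12r .\tag{3.6}$$

Each value (3.6) is also the dimension of a hermitian superfield. In the algebra with rest space $K\oplus K$, take $R'=\{(\varphi,i\varphi):\varphi\in R\}$ and form $R'+SR'$. The mixed two-point functions contain the factor $1+i^2=0$. Those of $SR'$ have the same degrees as those of $R'$, by (2.3) and (2.4).

## 4 The rule of signs

A *sign pattern* $E$ with highest superspin $Y$ consists of sets $E_j\subset\{+,-\}$, with $E_Y=\{+\}$ and $E_j=\emptyset$ for $j>Y$. An algebra obeys $E$ if $n_j^\varepsilon>0$ only for $\varepsilon\in E_j$; the multiplicities are otherwise free. Let $\Delta_N(E)$ be the smallest dimension of a hermitian superfield, in any such algebra, which creates states of superspin $Y$ from the vacuum.

The space $[R]$ is generated from the leading vectors by rotations, and these preserve the superspin. So sect.3 gives
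$$\Delta_N(E)=\min\big(1+L-\tfrac12r(u,u)\big),\tag{4.1}$$
where $u$ runs over the $T_3$-eigenvectors with a non-zero part of superspin $Y$, and $L$ is the highest spin in $u$. Any hermitian matrix whose non-zero eigenvalues have signs in $E_j$ is the Gram matrix of vectors in a permitted $M_j$.

The superspins fall into two classes modulo 1. The class of $Y$ is the *main class*, the other the *side class*. A *chain* of length $n$ with leading sign $\varepsilon$ is a sequence $j_0>\dots>j_n$ in one class with $(-1)^i\varepsilon\in E_{j_i}$. Let $\sigma$ be the greatest length of a chain in the main class. A chain there with leading sign $-$ can be lengthened by putting $Y$ in front. Hence the longest chains have leading sign $+$, and one of them starts at $Y$.

Put $y_j=j(j+1)$. Let $\rho_j$ be real numbers on one class, not all zero, whose non-zero members have signs in $E_j$. We call $\sum\rho_jy_j^k$ their $k$-th moment. We need the following form of Descartes' rule.

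**(D)** *If the moments with $k<n$ vanish, the support of $\rho$ contains a chain of length $n$. If moreover the $n$-th moment is not zero, its sign can be taken as the leading sign.*

Indeed, let $\rho$ have $d$ sign changes, and let $f$ be a monic polynomial of degree $d$ with one root at each change. All non-zero terms of $\sum\rho_jf(y_j)$ have the sign of the top term, so $d\ge n$. If $d=n$, this sum is the $n$-th moment. If $d>n$, there are chains of length $n$ with either leading sign.

In the other direction we attach to a chain the *weights*
$$w_{j_i}=\prod_{l\ne i}(y_{j_i}-y_{j_l})^{-1},\tag{4.2}$$
with $w_j=0$ off the chain. They have the signs $(-1)^i$. By Lagrange's interpolation formula their moments vanish for $k<n$, and the $n$-th moment is 1.

Let $C_\pm,C_3$ be the superspin generators, which act on the factors $V_j$ in (2.5) and commute with the oscillators. We have
$$C_+=T_+-\sum_iq_1^{i+}q_2^i,\qquad C_-=C_+^+ .$$
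Hence $C_\pm$ may replace $T_\pm$ in (3.5) without changing $r$. Furthermore
$$C_\mp C_\pm=\mathbf C^2-C_3(C_3\pm1).\tag{4.3}$$
On an eigenvector of $C_3$, a word with $k$ letters $C_+$ and $k$ letters $C_-$ therefore acts as a monic polynomial of degree $k$ in $\mathbf C^2$. With one additional letter $C_-$, it acts as $C_-$ times such a polynomial.

*Lower bound.* Expand $u=\sum u_I\otimes f_I$ in the occupation number basis of $F$. Each $u_I$ is an eigenvector of $C_3$. Choose $I$ such that $u_I$ has a part of superspin $Y$, and let $\rho_j$ be the squared norm of its part of superspin $j$. Then $\rho_Y>0$, and by (D) some moment with $k\le\sigma$ is not zero.

This moment equals $\langle u,(\mathbf C^2)^k\Pi_Iu\rangle$, where the projector $\Pi_I$ onto $f_I$ is a word of order $2N$. By (4.3) it is a combination of expectation values of order $\le2k+2N$. Since the lowest spin in $\Omega_Y$ is $\max(Y-N/2,0)$, we obtain
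$$r\le2\sigma+2N,\qquad L\ge\max(Y-N/2,0).\tag{4.4}$$

*Upper bound.* Take a longest chain starting at $Y$, and let $h\in\{0,\frac12\}$ be congruent to $Y$. With $f_0$ the empty state of $F$, put
$$x=\sum_jx_j\otimes|j,h\rangle,\qquad\langle x_j,x_j\rangle=w_j,\qquad u=x\otimes f_0 .\tag{4.5}$$
By (4.2) and (4.3), every word in $C_\pm$ of length $<2\sigma$ has expectation value zero in $x$. Hence $r\ge2\sigma$, while $L=Y$.

*Sharpness of the lower bound.* Let $N\ge1$ and $\sigma$ be given, and suppose that $L=Y-N/2\ge\sigma N$. Let $H$ be the sum of the spins $l_i=L-iN$, $0\le i\le\sigma$, with signs $(-1)^i$, and form $x\in H$ as in (4.5). Give the dual space $F^*$ its usual form multiplied by $(-1)^N\Gamma$. We put
$$K=(H\otimes F^*)\otimes F,\qquad u=x\otimes\sum_If_I^*\otimes f_I .\tag{4.6}$$
The sum over $I$ is rotation invariant, so $u$ has highest spin $L$. For a word $A$ in the oscillators and a word $X$ in $T_\pm$,
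$$\langle u,AXu\rangle=(-1)^N\,{\rm tr}(\Gamma_FA)\,\langle x,Xx\rangle .$$
The trace vanishes unless $A$ contains all $2N$ letters $q^i_2,q_2^{i+}$. Hence $r\ge2N+2\sigma$.

The highest superspin in $H\otimes F^*$ is $Y$, and it has positive norm. It occurs in $u$, because the Clebsch–Gordan coefficients for the highest total spin are all non-zero. The superspins of the main class which come from $l_i$ have sign $(-1)^i$, include $l_i+N/2$, and lie in $[l_i-N/2,\,l_i+N/2]$. These intervals meet at end points only, so the index $i$ must increase at each step of a chain. The longest chain therefore has length exactly $\sigma$, and (4.4) is attained.

*Positive metric.* Here $r=0$, so one only has to minimize $L$. Choose $u$ in the lowest spin of a single $\Omega_Y$. Since $R$ and $SR$ have the same $L$, Theorem 2 gives $\Delta=1+L$ for $R+SR$ as well. Altogether we have shown

**Theorem 3.** *For every $N$ and every sign pattern,*
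$$1+\max(Y-N/2,0)-N-\sigma\le\Delta_N(E)\le1+Y-\sigma .$$
*In particular $\Delta_0(E)=1+Y-\sigma$. For $N\ge1$ and $Y\ge N(\sigma+\frac12)$, the lower bound is attained by a pattern with these values of $Y$ and $\sigma$. Without ghosts, $\Delta_N(E)=1+\max(Y-N/2,0)$, and this is attained in the Fock space of a single multiplet $\Omega_Y$.*

## 5 Investigation of the $N=1$ superfields

For $N=1$ we now close the gap between the two bounds. We assume $Y>0$, since $Y=0$ admits no ghosts. Three further data of the pattern are needed:

- $\sigma_0$ is the greatest length of a chain in the main class which avoids $j=0$. It equals $\sigma$ or $\sigma-1$.
- $\tau$ is the greatest length of a chain in the side class with leading sign $-$. We put $\tau=-1$ if there is none.
- Condition $(*)$ holds if the superspins $0<j<Y$ of the main class contain a chain of length $\sigma$, or if at least $\sigma$ of them admit both signs. It is always true for $\sigma=0$.

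Write the leading vector in terms of the occupation numbers of $q_1,q_2$:
$$u=\alpha\otimes|00\rangle+\beta\otimes|01\rangle+\gamma\otimes|10\rangle+\delta\otimes|11\rangle .\tag{5.1}$$
The $C_3$-eigenvalues of $\alpha,\beta,\gamma,\delta$ are $h,\,h+\frac12,\,h-\frac12,\,h$. So $\alpha,\delta$ lie in one class and $\beta,\gamma$ in the other. Let $\alpha_j,\dots,\delta_j\in M_j$ be their coefficients in the standard basis of $V_j$, and abbreviate $[\xi,\xi']_k=\langle\xi,(\mathbf C^2)^k\xi'\rangle$. In particular
$$[\gamma,C_-\beta]_k=\sum_jc_j\langle\gamma_j,\beta_j\rangle y_j^k,\qquad c_j=\sqrt{y_j+\tfrac14-h^2}.\tag{5.2}$$

Without raising the order, every word reduces on $u$ to products $A_1A_2X$. Here $A_1$ is one of $q_1q_1^+,q_1^+q_1,q_1,q_1^+$, the factor $A_2$ is one of $1,q_2,q_2^+,q_2^+q_2$, and $X$ is a word in $C_\pm$. Matrix elements between different classes vanish. By (4.3), the remaining expectation values are the following, up to signs, complex conjugation and terms of lower order:
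$$\begin{array}{ll}
\text{order }2k:&[\alpha,\alpha]_k+[\beta,\beta]_k,\quad[\gamma,\gamma]_k+[\delta,\delta]_k,\\
\text{order }2k+1:&[\delta,\alpha]_k,\\
\text{order }2k+2:&[\beta,\beta]_k,\quad[\delta,\delta]_k,\quad[\gamma,C_-\beta]_k .
\end{array}$$
Consequently $r>2n$ holds if and only if
$$[\xi,\xi]_k=[\delta,\alpha]_k=[\gamma,C_-\beta]_k=0\qquad(k<n,\ \ \xi=\alpha,\beta,\gamma,\delta)\tag{5.3}$$
and
$$[\alpha,\alpha]_n+[\beta,\beta]_n=0=[\gamma,\gamma]_n+[\delta,\delta]_n .\tag{5.4}$$
If all $[\delta,\alpha]_k$ vanish, these conditions give $r\ge2n+2$.

Either $L\ge Y$ or $L=Y-\frac12$. The second case means that $\beta,\gamma$ lie in the main class, $|h|\le Y-\frac12$, and
$$\gamma_Y=\kappa\beta_Y\ne0 .\tag{5.5}$$
Here $\kappa\neq0$ is the ratio of the two Clebsch–Gordan coefficients for total spin $Y-\frac12$. The parts of $u$ with lower superspin then have spins $\le Y-\frac12$ automatically.

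*First lower bound.* Choose $\xi$ among $\alpha,\beta,\gamma,\delta$ with $\xi_Y\ne0$. If $L\ge Y$, put $n=\sigma$. If $L=Y-\frac12$, then by (5.5) we can choose $\xi$ with a non-zero $C_3$-eigenvalue. It has no part with $j=0$, and we put $n=\sigma_0$.

Suppose that $r>2n$. By (5.3) and (D), the moment $[\xi,\xi]_n$ is positive: if it were zero or negative, we would get a chain of length $n+1$, avoiding $j=0$ in the second case. Thus (5.3) fails for $n+1$, and $r\le2n+2$. The partner of $\xi$ in (5.4) lies in the side class and has a negative $n$-th moment, so $\tau\ge n$ by (D). We conclude that
$$\begin{array}{lll}
L\ge Y:&\Delta\ge Y-\sigma,&\text{and }\ \Delta\ge Y+1-\sigma\ \text{ if }\tau<\sigma,\\[2pt]
L=Y-\frac12:&\Delta\ge Y-\frac12-\sigma_0,&\text{and }\ \Delta\ge Y+\frac12-\sigma_0\ \text{ if }\tau<\sigma_0 .
\end{array}\tag{5.6}$$

*Second lower bound.* Suppose that $\sigma_0=\sigma$ and that $(*)$ fails, so that $\sigma\ge1$. Consider the convex cone generated by the vectors $\varepsilon(1,y_j,\dots,y_j^{\sigma-1})$, where $0<j<Y$ is in the main class and $\varepsilon\in E_j$.

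This cone is not all of $\mathbb R^\sigma$. Otherwise at least $\sigma$ superspins would contribute, and since $(*)$ fails, one of them would admit only one sign. Expressing the negative of its generator through the cone, we would get a non-zero $\rho$ with admitted signs whose moments vanish for $k<\sigma$. By (D) this would imply $(*)$.

Hence there is a real polynomial $f\ne0$ of degree $<\sigma$ with
$$\varepsilon f(y_j)\le0\qquad(\varepsilon\in E_j)\tag{5.7}$$
for these $j$. Take a chain $Y=j_0>\dots>j_\sigma>0$ and interpolate $f$ at $y_{j_1},\dots,y_{j_\sigma}$. Since $(-1)^if(y_{j_i})\le0$, Lagrange's formula gives $f(y_Y)>0$ and $(-1)^\sigma f(0)<0$. If $0$ belongs to the main class, then $E_0\subset\{(-1)^\sigma\}$, as the chain cannot be prolonged. So (5.7) holds for all $j<Y$ of the main class, and
$$\|\xi\|^2=-\sum_{j<Y}f(y_j)\langle\xi_j,\xi_j\rangle$$
is a sum of positive semidefinite forms.

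Assume now that $L=Y-\frac12$ and $r>2\sigma$. Then (5.3) gives $\|\beta\|^2=f(y_Y)\langle\beta_Y,\beta_Y\rangle>0$, and likewise for $\gamma$. From (5.5), (5.2) and the Schwarz inequality we get
$$c_Y\|\gamma\|\,\|\beta\|=c_Yf(y_Y)\,|\langle\gamma_Y,\beta_Y\rangle|=\Big|\sum_{j<Y}c_jf(y_j)\langle\gamma_j,\beta_j\rangle\Big|\le c_{Y-1}\|\gamma\|\,\|\beta\| .$$
This is impossible because $c_{Y-1}<c_Y$. Therefore
$$\Delta\ge Y+\tfrac12-\sigma\qquad\text{if }L=Y-\tfrac12,\ \ \sigma_0=\sigma\ \text{ and }(*)\text{ fails}.\tag{5.8}$$

*Constructions.* We specify the Gram matrices in the spaces $M_j$. Entries not mentioned are zero; in particular $\langle\delta_j,\alpha_j\rangle=0$ throughout.

(a) The vector (4.5) gives $\Delta\le Y+1-\sigma$.

(b) Let $\tau\ge\sigma$. Let $w$ be the weights of a longest chain starting at $Y$, and $\tilde w$ those of a side chain of length $\sigma$ with leading sign $-$. Take $h=0$ for integer $Y$ and $h=-\frac12$ otherwise, so that $\alpha$ and $\beta$ can reach every superspin of their classes. Put $\gamma=\delta=0$ and
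$$\langle\alpha_j,\alpha_j\rangle=w_j,\qquad\langle\beta_j,\beta_j\rangle=-\tilde w_j .$$
Then (5.3) and (5.4) hold with $n=\sigma$, and $L=Y$. This gives $\Delta\le Y-\sigma$.

In the remaining constructions $L=Y-\frac12$ and $n=\sigma_0$. We take $h=\frac12$ for integer $Y$ and $h=0$ otherwise. The only restriction on the supports is then $\beta_0=0$, and $c_j>0$ for $j>0$. The four entries of the Gram matrix of $\beta_Y,\gamma_Y$ will be equal, so that $\gamma_Y=\beta_Y$. Multiplying $\gamma$ and $\delta$ by $\kappa$ afterwards produces (5.5) and preserves (5.3) and (5.4).

(c) Let $w$ belong to a chain of length $n$ which starts at $Y$ and avoids 0. Put $\alpha=\delta=0$ and
$$\langle\beta_j,\beta_j\rangle=\langle\gamma_j,\gamma_j\rangle=w_j,\qquad\langle\gamma_j,\beta_j\rangle=w_jc_j/c_Y .$$
These matrices are admitted because $c_j\le c_Y$. Since $c_j^2$ is linear in $y_j$, the sums (5.2) vanish for $k<n-1$. For $n\ge1$, therefore, (5.3) and (5.4) hold with $n-1$ in place of $n$. Hence $r\ge2n$, which is trivial for $n=0$, and $\Delta\le Y+\frac12-\sigma_0$.

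(d) Let $\tau\ge n$, and assume that $\sigma_0=\sigma-1$ or that $(*)$ holds. We put
$$\langle\beta_j,\beta_j\rangle=B_j,\qquad\langle\gamma_j,\gamma_j\rangle=B'_j,\qquad\langle\gamma_j,\beta_j\rangle=w_j/c_j,$$
where $w$ again belongs to a chain of length $n$ which starts at $Y$ and avoids 0. Then (5.2) vanishes for $k<n$. The chain and the diagonal entries are chosen as follows.

1. If $\sigma_0=\sigma-1$, then $Y$ is an integer, $c_j^2=y_j$, and there is a chain $Y>\dots>j_n>j_{n+1}=0$. Let $B'$ be its weights, and let $B=w$ be the weights of the chain with 0 removed. For $j>0$ we have $B'_j=w_j/y_j$, so the non-zero Gram matrices have rank one and the admitted sign.
2. If $\sigma_0=\sigma$ and $n$ superspins $0<j<Y$ of the main class admit both signs, take the chain formed by them and $Y$. Put $B=B'=w/c_Y$.
3. If $\sigma_0=\sigma$ and there is a main chain $k_0>\dots>k_n>0$ below $Y$, its leading sign is $+$. Let $v$ be its weights, and $w$ those of $Y,k_1,\dots,k_n$. Put $B=B'=w/c_Y+\lambda v$. For large $\lambda$ the Gram matrices at the $k_i$ are definite with the admitted signs.

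In each case the moments of $B$ and $B'$ vanish for $k<n$, and their $n$-th moments $b,b'$ are non-negative. Let $\tilde w$ be the weights of a side chain of length $n$ with leading sign $-$, and put
$$\langle\alpha_j,\alpha_j\rangle=-b\,\tilde w_j,\qquad\langle\delta_j,\delta_j\rangle=-b'\,\tilde w_j .$$
Now (5.3) and (5.4) hold, and $\Delta\le Y-\frac12-\sigma_0$.

Comparing (a)–(d) with (5.6) and (5.8), we arrive at the main result.

**Theorem 4.** *Let $N=1$ and $Y>0$. For every sign pattern, the smallest dimension of a hermitian superfield which creates superspin $Y$ is as follows.*

| main class | further conditions | $\Delta_1(E)$ | construction |
|---|---|---|---|
| $\sigma_0=\sigma$ | $\tau<\sigma$ | $Y-\sigma+\frac12$ | (c) |
| $\sigma_0=\sigma$ | $\tau\ge\sigma$, $(*)$ fails | $Y-\sigma$ | (b) |
| $\sigma_0=\sigma$ | $\tau\ge\sigma$, $(*)$ holds | $Y-\sigma-\frac12$ | (d) |
| $\sigma_0=\sigma-1$ | $\tau<\sigma-1$ | $Y-\sigma+1$ | (a) |
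| $\sigma_0=\sigma-1$ | $\tau=\sigma-1$ | $Y-\sigma+\frac12$ | (d) |
| $\sigma_0=\sigma-1$ | $\tau\ge\sigma$ | $Y-\sigma$ | (b) |

In particular, a superfield as well behaved as the Wess–Zumino field needs $\sigma\ge Y-\frac32$. The number of distinct accompanying superspins must grow linearly with $Y$, however many copies of each are used.

The lower bounds hold for all multiplicities. The constructions, however, may use several copies of a multiplet, including two copies of $\Omega_Y$, that is, a particle and its antiparticle. For prescribed multiplicities Theorem 2 reduces the question to a finite algebraic problem, but we have no closed formula. All our statements concern free fields.

Let us finally look at the lowest multiplets. The entries below are the admitted signs.

| $\Omega_{3/2}$ | $\Omega_1$ | $\Omega_{1/2}$ | $\Omega_0$ | $\Delta_1(E)$ |
|---|---|---|---|---|
| | | $+$ | | $1$ |
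| | | $+$ | $-$ | $0$ |
| | $+$ | | | $3/2$ |
| | $+$ | | $-$ | $1$ |
| | $+$ | $-$ | any | $1/2$ |
| $+$ | | | | $2$ |
| $+$ | | $-$ | | $1$ |
| $+$ | $-$ | $-$ | $+$ | $1/2$ |
| $+$ | $-$ | $\pm$ | $+$ | $0$ |

The first two rows correspond to the known realizations of $\Omega_{1/2}$ [3, 4]. They were excluded in [1] by the assumption that the spinor $[Q,C]$, formed from the lowest scalar component $C$, is a Majorana field obeying the Dirac equation.

The two vector fields of [1] create two spins 1 of positive norm and two spins 0 of negative norm. By Theorem 1 this forces $n_1^+=n_0^-=1$, which is the fourth row. The vector superfield of [1] is $i\theta^aW_a+{\rm h.c.}$, where the lowest component of $W_a$ is a canonical Majorana field. Thus $W_a$ has $L=\frac12$, $r=0$ and dimension $\frac32$, a value which the third row reaches without any ghost. The best value with the ghosts of [1] is 1, attained by the Wess–Zumino field with an additional vector index (compare [2]). Ghosts of superspin $\frac12$ lower it to $\frac12$, and no choice of lower superspins does better.
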